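\documentclass[11pt]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\cc}{\mathbf c}
\newcommand{\lab}{\operatorname{lab}}

\begin{document}
\title{A Variational Formula for the Growth Rate of $t$-Stack Sortable Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $t$, we give an exact variational formula for the growth rate $\mu_t=\lim_{n\to\infty}\sqrt[n]{W_t(n)}$ of the $t$-stack sortable permutations. The formula produces explicit algebraic upper bounds, the $m^{\text{th}}$ of which exceeds $\mu_t$ by $O((\log m)/m)$. It follows that every $\mu_t$ is a computable number. For each fixed $t$, we also give a randomized algorithm that finds $\mu_t$ to within $\varepsilon$ in time polynomial in $1/\varepsilon$.
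\end{abstract}

\maketitle

\section{Introduction}

By a \emph{permutation} we mean a finite sequence of distinct positive integers, and $S_n$ is the set of permutations of $[n]=\{1,\ldots,n\}$. West's \emph{stack-sorting map} $s$ \cite{West} reads a permutation from left to right. Each entry is placed on a stack after all smaller entries in the stack have been moved to the output, and the stack is emptied at the end. The map also has a recursive description.

\begin{fact}\label{Fact1}
If $n$ is the largest entry of the permutation $LnR$, then $s(LnR)=s(L)s(R)n$.
\end{fact}

\begin{definition}
A permutation $\pi$ is \emph{$t$-stack sortable} if $s^t(\pi)$ is increasing. We write $W_t(n)$ for the number of such permutations in $S_n$, and we put $\mu_t=\lim_{n\to\infty}\sqrt[n]{W_t(n)}$.
\end{definition}

Direct sums preserve $t$-stack sortability, so $W_t(n+n')\geq W_t(n)W_t(n')$. Hence the limit exists, and $W_t(n)\leq\mu_t^n$ for all $n$.

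The exact enumerations of Knuth \cite{Knuth} and Zeilberger \cite{Zeilberger} give $\mu_1=4$ and $\mu_2=27/4$. For general $t$, one has
\begin{equation}\label{EqKnown}
(\sqrt t+1)^2\leq\mu_t\leq(t+1)^2;
\end{equation}
see \cite{DefantCounting} and \cite[Theorem 3.4]{BonaSurvey}. By estimating numbers of preimages under $s$, Defant \cite{DefantPreimages} proved that $\mu_3\leq 12.53296$ and $\mu_4\leq 21.97225$. B\'ona \cite{BonaWords} later recovered the first of these bounds by encoding permutations as words. Defant \cite{DefantCounting} then found a polynomial-time algorithm for $W_3(n)$. Defant, Elvey Price, and Guttmann \cite{DEG} computed $1000$ terms of this sequence, proved that $\mu_3\geq 9.4854$, and conjectured that $\mu_3\approx 9.6996$. For $t\geq 4$, no polynomial-time algorithm for $W_t(n)$ is known, although Zhang \cite{Zhang} has one for the permutations that end in their least entry.

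The lower bounds $\sqrt[n]{W_t(n)}$ converge to $\mu_t$, but they come with no error estimate. The upper bounds just mentioned are isolated results. To our knowledge, the literature contains no method that provably approximates $\mu_t$ to arbitrary precision for any $t\geq 3$. We give such a method for all $t$.

A familiar way to bound a growth rate from above is to encode the objects as words and then count all words that avoid certain factors; see \cite{AAL,BonaWords}. We show that, for a suitable encoding and suitable weights, this loses nothing. We define a language of \emph{admissible} words by explicit forbidden factors. Each word $w$ has a \emph{drift} $\Delta(w)\in\mathbb Z^t$, and $Z_m(y)$ is the Laurent polynomial $\sum y^{\Delta(w)}$, summed over the admissible words of length $m$. Our main result is the formula
\begin{equation}\label{EqMain}
\mu_t=\inf_{m\geq 1}\ \inf_{y\in(0,\infty)^t}Z_m(y)^{2/m}.
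\end{equation}
It resembles the expression for the growth rate of walks in a cone as a minimum of a Laplace transform \cite{GR}. The difference is that our words are constrained by $t$ interacting stacks, whose contents are not determined by their heights.

In Section 2, we encode $t$-stack sortable permutations as words. In Section 3, we define admissible words and estimate $Z_m(y)$ up to a polynomial factor. In Section 4, we prove \eqref{EqMain} and show that the inner infimum is $\mu_t+O((\log m)/m)$. In Section 5, we deduce that $\mu_t$ is computable and that, for fixed $t$, it can be approximated to within $\varepsilon$ in randomized time polynomial in $1/\varepsilon$.

\section{Labels and Letters}

Fix $t\geq 1$. Apply $s$ to a permutation $\sigma$, and let $\varphi(\sigma)$ be the output at the moment when the last entry of $\sigma$ enters the stack. The stack then holds the right-to-left maxima of $\sigma$, so $\varphi(\sigma)$ is $s(\sigma)$ with those entries deleted.

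\begin{definition}
The \emph{label} of an entry $e$ of $\sigma$ is the integer $j\geq 1$ such that $e$ occurs in $\varphi^{j-1}(\sigma)$ but not in $\varphi^j(\sigma)$. The word $\lab(\sigma)$ lists the labels, starting with that of the smallest entry and ending with that of the largest.
\end{definition}

The entries with label $j$ form the $j^{\text{th}}$ column of Zhang's stack-sorting tableau of $\sigma0$ \cite{Zhang}; similar sets appear in \cite{DefantAverage}. Part (b) of the next lemma is equivalent to \cite[Theorem 1.5]{Zhang}. For an entry $a$ of $\pi$, let $\pi^a$ be the subsequence of the entries that are larger than $a$ and lie to its left.

\begin{lemma}\label{LemDelete}
\begin{enumerate}[(a)]
\item Deleting the smallest entry of a permutation does not change the labels of the other entries.
\item A permutation $\pi$ is $t$-stack sortable if and only if all labels in all of the permutations $\pi^a$ are at most $t$.
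\end{enumerate}
\end{lemma}
\begin{proof}
By Fact \ref{Fact1} and induction, $s$ commutes with the deletion of the smallest entry. This deletion does not affect which of the other entries are right-to-left maxima, and (a) follows.

If $a$ is the smallest entry of $\sigma a\tau$, then $s(\sigma a\tau)$ begins with $\varphi(\sigma)a$. Iterating this observation after deleting the entries smaller than $a$, we see that the entries larger than $a$ that precede $a$ in $s^t(\pi)$ are those of $\varphi^t(\pi^a)$. Thus $s^t(\pi)$ is increasing exactly when $\varphi^t(\pi^a)$ is empty for every $a$.
\end{proof}

Appending an entry changes the labels by a rule reminiscent of the local rules for the Robinson--Schensted correspondence \cite{Fomin}.

\begin{lemma}\label{LemAppend}
Let $\tau=\sigma e_1$ be a permutation. Given $e_j$, let $e_{j+1}$ be the largest entry that is smaller than $e_j$ and has label at most $j$ in $\sigma$. Stop at $e_r$ when no such entry exists. Then $e_j$ has label $j$ in $\tau$ for each $j\in[r]$, and every other entry has the same label in $\tau$ as in $\sigma$.
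\end{lemma}
\begin{proof}
Let $\delta_0=e_1$. For $j\in[r]$, let $\delta_j$ list in increasing order the entries that are smaller than $e_j$ and have label at most $j$ in $\sigma$. Then $\delta_{j-1}$ ends in $e_j$, and $\delta_r$ is empty. We show by induction that $\varphi^j(\tau)=\varphi^j(\sigma)\delta_j$ for $0\leq j\leq r$.

Feed $\varphi^{j-1}(\sigma)\delta_{j-1}$ to the stack. After $\varphi^{j-1}(\sigma)$ has been read, the output is $\varphi^j(\sigma)$, and the stack holds the entries with label $j$ in $\sigma$. While $\delta_{j-1}$ is read, the entries of the stack and of $\delta_{j-1}$ that are smaller than $e_j$ are output in increasing order. They form $\delta_j$, which completes the induction. The entries left in the stack are those with label $j$ in $\tau$. They are $e_j$ and the entries larger than $e_j$ with label $j$ in $\sigma$. Since $\varphi^r(\tau)=\varphi^r(\sigma)$, the labels greater than $r$ do not change.
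\end{proof}

In the setting of Lemma \ref{LemAppend}, let $c_j\in[j]$ be the label of $e_{j+1}$ in $\sigma$. We call $\cc=(c_1,\ldots,c_{r-1})$ the \emph{type} of the appending step.

\begin{definition}
The alphabet $\mathcal A_t$ consists of the following letters, which act on words $v$ over $[t]$.
\begin{enumerate}[(a)]
\item For $c\in[t]$, the letter $U_c$ sends $v$ to $cv$.
\item For $r\in[t]$ and $\cc\in[1]\times\cdots\times[r-1]$, there is a letter $D_\cc$ of \emph{rank} $r$. It applies to $v$ if the first occurrences of $r,r-1,\ldots,1$ in $v$ exist and appear in this order. It simultaneously deletes the first $1$ and changes the first $j+1$ into $c_j$ for each $j\in[r-1]$.
\end{enumerate}
The unique letter of rank $1$ is $D_\varnothing$. We write $N$ for the two-letter word $U_1D_\varnothing$.
\end{definition}

By Lemma \ref{LemDelete}, the letter $U_c$ undoes the deletion of a smallest entry with label $c$. The letter $D_\cc$ undoes an appending step.

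\begin{lemma}\label{LemUndo}
Let $v$ be a word over $[t]$. One can append an entry to $\sigma$ by a step of type $\cc$ so that the new label word is $v$ if and only if $D_\cc$ applies to $v$ and sends it to $\lab(\sigma)$. The position of the new entry in the order of values is then determined by $v$.
\end{lemma}
\begin{proof}
In Lemma \ref{LemAppend}, the entries with values strictly between $e_{j+1}$ and $e_j$ have labels greater than $j$, and those below $e_r$ have labels greater than $r$. Therefore the letters of $\lab(\tau)$ that belong to $e_r,\ldots,e_1$ are the first occurrences of $r,\ldots,1$. This proves the forward implication, and it shows that the first $1$ of $v$ marks the new entry.

Conversely, suppose $D_\cc$ applies to $v$. Then all letters between the first $j+1$ and the first $j$ exceed $j$ for $j<r$, and all letters before the first $r$ exceed $r$. If the new entry is given the position of the first $1$, then the procedure of Lemma \ref{LemAppend} selects exactly the letters that $D_\cc$ changed.
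\end{proof}

Given $\pi\in S_n$, start with the empty permutation and append $\pi_1,\ldots,\pi_n$ in turn. Delete the entries in the order $1,2,\ldots,n$, each as early as possible. Record $D_\cc$ for an appending step of type $\cc$, and record $U_c$ for the deletion of an entry with label $c$. Let $\omega(\pi)$ be this record of $2n$ letters written \emph{in reverse order}. For example, $\omega(231)=U_1U_2U_1D_\varnothing D_{(1)}D_\varnothing$.

\begin{lemma}\label{LemBijection}
The map $\omega$ is a bijection from the $t$-stack sortable permutations in $S_n$ to the words $w\in\mathcal A_t^{2n}$ with the following properties.
\begin{enumerate}[(a)]
\item Every factor of $w$ of the form $U_cD_\cc$ is equal to $N$.
\item The letters of $w$ can be applied from left to right to the empty word, and the final result is the empty word.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose an appending step is immediately followed by a deletion. The deleted entry is then the entry $a$ that was just appended, and the current permutation is $\pi^aa$. This appending step has type $\varnothing$ and changes no labels. This gives (a).

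Appending never decreases a label, so the largest label in the whole process occurs in some $\pi^aa$. Conversely, each $\pi^a$ arises by deleting smallest entries from the permutation present just before $a$ is appended. By Lemma \ref{LemDelete}, $\pi$ is $t$-stack sortable if and only if no label in the process exceeds $t$. In that case, $\omega(\pi)\in\mathcal A_t^{2n}$, and Lemma \ref{LemUndo} gives (b).

Now let $w$ satisfy (a) and (b). Reading $w$ from right to left and using Lemma \ref{LemUndo}, we recover a unique sequence of appending steps and deletions of smallest entries. Name the entries $1,\ldots,n$ in the order of their deletion, and let $\pi$ list them in the order in which they were appended. By (a), the first entry deleted after a run of appending steps is the last entry appended. Hence no entry could have been deleted earlier, and $w=\omega(\pi)$. All labels are at most $t$, so $\pi$ is $t$-stack sortable.
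\end{proof}

\section{Admissible Words}

We now restate condition (b) of Lemma \ref{LemBijection} in terms of forbidden factors. For each \emph{color} $j\in[t]$, introduce two \emph{atoms}, a \emph{push} $u_j$ and a \emph{pop} $d_j$. Expand the letters of $\mathcal A_t$ into atoms by
\[U_c\mapsto u_c,\qquad D_{(c_1,\ldots,c_{r-1})}\mapsto d_rd_{r-1}\cdots d_1\,u_{c_1}u_{c_2}\cdots u_{c_{r-1}}.\]
The length $|w|$ of a word is always its number of letters. In any word, match the pushes and pops of each color like left and right parentheses; some atoms may remain unmatched. A push is \emph{open} at a later position if it has not been matched by then. Two atoms of a factor are matched in that factor exactly when they are matched in the whole word.

\begin{definition}\label{DefAdmissible}
For $2\leq j\leq t$, a \emph{conflict of color $j$} consists of an atom $u_{j-1}$ and a later atom $d_j$ such that neither is matched with an atom lying between them. A word over $\mathcal A_t$ is \emph{admissible} if it has no conflict and each of its factors of the form $U_cD_\cc$ is equal to $N$. A word is \emph{complete} if all of its atoms are matched. The \emph{drift} $\Delta(w)\in\mathbb Z^t$ has as its $j^{\text{th}}$ coordinate the number of atoms $u_j$ in $w$ minus the number of atoms $d_j$.
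\end{definition}

Whether two atoms form a conflict depends only on the atoms between them. In particular, every factor of an admissible word is admissible.

\begin{theorem}\label{ThmWords}
The number of complete admissible words of length $2n$ is $W_t(n)$.
\end{theorem}
\begin{proof}
We must show that condition (b) of Lemma \ref{LemBijection} holds exactly when $w$ is complete and has no conflict. This is clear for $t=1$, so let $t\geq 2$. Suppose a prefix of $w$ has been applied to the empty word, with result $v$. We claim that, for each $j\geq 2$, the letters $j-1$ and $j$ of $v$ list the open pushes of these two colors from the latest to the earliest.

The claim is preserved by $U_c$. Assuming the claim, a letter $D_\cc$ of rank $r$ applies if and only if there are open pushes of the colors $1,\ldots,r$ and, for $2\leq j\leq r$, the latest open $u_j$ is later than the latest open $u_{j-1}$. This says precisely that the pops of $D_\cc$ are matched and that none of them ends a conflict.

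Suppose $D_\cc$ applies. It removes or changes the first occurrence of each of $1,\ldots,r$, which agrees with the effect of its pops. Because $c_i\leq i$, any letter that is changed into $j-1$ or $j$ is one of the first occurrences of $r,r-1,\ldots,j$. These occurrences precede all other letters of $v$ that are at most $j$, and they become $c_{r-1},\ldots,c_{j-1}$ in this order. This agrees with the effect of the pushes $u_{c_1}\cdots u_{c_{r-1}}$, so the claim is preserved. Finally, $v$ is empty exactly when no push is open.
\end{proof}

For $y\in(0,\infty)^t$ and $v\in\mathbb Z^t$, write $y^v=y_1^{v_1}\cdots y_t^{v_t}$. Let
\[Z_m(y)=\sum_{\substack{w\text{ admissible}\\ |w|=m}}y^{\Delta(w)}.\]
We have $Z_{m+m'}(y)\leq Z_m(y)Z_{m'}(y)$, so we may define
\[\Lambda(y)=\lim_{m\to\infty}Z_m(y)^{1/m}=\inf_{m\geq 1}Z_m(y)^{1/m},\qquad \Lambda=\inf_{y\in(0,\infty)^t}\Lambda(y).\]
The words $N^k$ show that $\Lambda(y)\geq 1$. Complete words have drift $0$, so Theorem \ref{ThmWords} gives $W_t(n)\leq Z_{2n}(y)$. This yields one half of \eqref{EqMain}.

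\begin{corollary}\label{CorUpper}
We have $\mu_t\leq\Lambda^2$.
\end{corollary}

\begin{example}
If $t=1$, every word in $U_1$ and $D_\varnothing$ is admissible. Thus $Z_m(y)=(y+1/y)^m$ and $\Lambda^2=4=\mu_1$.
\end{example}

\begin{remark}\label{RemInsert}
Inserting $u_1^kd_1^k$ into a sequence of atoms does not change the matching of the other atoms, and it neither creates nor destroys a conflict. We use this for the word $N$ and for the words
\[E_r=D_{(1,\ldots,1)}D_\varnothing^{\,r-1}\qquad(r\in[t]),\]
in which the first letter has rank $r$. The word $E_r$ has length $r$, and its atoms are $d_r\cdots d_1u_1^{r-1}d_1^{r-1}$. All powers of $E_r$ are admissible.
\end{remark}

\begin{lemma}\label{LemUnmatched}
If an atom $d_j$ with $j\geq 2$ is unmatched in an admissible word, then so is the atom $d_{j-1}$ that immediately follows it.
\end{lemma}
\begin{proof}
Otherwise, the partner of $d_{j-1}$ would form a conflict with $d_j$.
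\end{proof}

The next lemma is the source of all our error estimates. Put
\[\kappa=2t^2+2,\qquad K_m=\bigl((t+1)(m+\kappa+1)\bigr)^{t+1}.\]

\begin{lemma}\label{LemPoly}
For all $m$ and $y$, we have $\Lambda(y)^m\leq Z_m(y)\leq K_m\Lambda(y)^{m+\kappa}$.
\end{lemma}
\begin{proof}
Only the second inequality requires proof. For $0\leq j\leq t$, let $\mathcal F_j$ be the set of admissible words that do not end in a letter $U_c$, have no unmatched push of color at most $j$, and have no unmatched pop of color greater than $j$. Any concatenation of words in $\mathcal F_j$ is admissible. Indeed, if a conflict of color $i$ had its atoms in different factors, each atom would be unmatched in its own factor, forcing both $i-1>j$ and $i\leq j$. Therefore, the sum $f$ of $y^{\Delta(w)}$ over the words of length $k$ in $\mathcal F_j$ satisfies $f^q\leq Z_{kq}(y)$ for all $q$. It follows that
\begin{equation}\label{EqF}
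f\leq\Lambda(y)^k.
\end{equation}

Let $w$ be admissible of length $m$. For each color $j$ that has an unmatched pop in $w$, mark the letter containing the last such pop. By Lemma \ref{LemUnmatched}, if $j+1$ has a mark, then $j$ has a mark at the same letter or a later one. No marked letter is preceded by a letter $U_c$, because the pop in $N$ is matched. Replace each marked letter $D_\cc$, of rank $r$, by
\[E_r\ \big|\ U_{c_1}\cdots U_{c_{r-1}}N,\]
where the bar only indicates a position. Then append $N$ to the word. By Remark \ref{RemInsert}, the result $w'$ is admissible. It has the same drift as $w$, and $|w'|\leq m+\kappa$.

Define the $j^{\text{th}}$ \emph{cut} to be the bar in the letter marked for $j$, or the beginning of $w'$ if $j$ has no mark. Write $w'=w_tw_{t-1}\cdots w_0$, where $w_j$ ends at the $j^{\text{th}}$ cut for $j\geq 1$. By Lemma \ref{LemUnmatched}, no push of color at most $j$ is open at the $j^{\text{th}}$ cut. Hence $w_j$ has no unmatched push of color at most $j$. For $j<t$, the word $w_j$ begins at cut number $j+1$. No push of color $j+1$ is open there, and all later pops of color $j+1$ are matched in $w'$. Hence $w_j$ has no unmatched pop of color $j+1$. By Lemma \ref{LemUnmatched} applied to $w_j$, it has none of any larger color. Finally, no $w_j$ ends in a letter $U_c$. Thus $w_j\in\mathcal F_j$ for all $j$.

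We can recover $w$ from $(w_t,\ldots,w_0)$ and the ranks of the marked letters. There are at most $(t+1)^t$ choices for these ranks and at most $(m+\kappa+1)^{t+1}$ choices for the lengths $|w_j|$. The lemma now follows from \eqref{EqF} and the inequality $\Lambda(y)\geq 1$.
\end{proof}

\section{The Growth Rate}

To reverse the inequality in Corollary \ref{CorUpper}, we must assemble arbitrary admissible words into complete ones with a negligible loss. We do this one color at a time.

\begin{definition}
Let $0\leq j\leq t$ and $p\geq 1$. A word is a \emph{$(j,p)$-word} if
\begin{enumerate}[(a)]
\item it has drift $0$;
\item it is a concatenation of $p$ possibly empty admissible words, called its \emph{pieces};
\item all of its atoms of color at most $j$ are matched, and it has no conflict of color at most $j$.
\end{enumerate}
\end{definition}

Note that $\Lambda\geq 2$ by Corollary \ref{CorUpper} and \eqref{EqKnown}. Fix $\theta$ with $1<\theta<\Lambda$, and give each word $w$ the \emph{weight} $\theta^{-|w|}$. Let $P_j$ be the following statement.

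\begin{quote}
There exist $p\geq 1$ and $\eta>1$ such that, for all large $m$, the $(j,p)$-words of length at most $m$ have total weight at least $\eta^m$.
\end{quote}

\begin{lemma}\label{LemBase}
The statement $P_0$ is true.
\end{lemma}
\begin{proof}
Let $n_v$ be the number of admissible words with length $m$ and drift $v$. A letter changes each coordinate of the drift by at most $t$, so the set $V=\{v:n_v>0\}$ has at most $(2tm+1)^t$ elements. For every $\xi\in\mathbb R^t$, taking $y_i=e^{\xi_i}$ in the inequality $Z_m(y)\geq\Lambda^m$ gives
\[\max_{v\in V}\bigl(\log n_v+\langle\xi,v\rangle\bigr)\geq\log(\Lambda^m/|V|).\]
By linear programming duality, there are numbers $q_v\geq 0$ such that
\[\sum_{v\in V}q_v=1,\qquad\sum_{v\in V}q_vv=0,\qquad\sum_{v\in V}q_v\log n_v\geq\log(\Lambda^m/|V|).\]
By choosing a basic optimal solution, we may assume that at most $t+1$ of the $q_v$ are nonzero.

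Let $\ell$ be a positive integer. For each $v$, choose $\lceil\ell q_v\rceil$ admissible words with length $m$ and drift $v$, and concatenate all of them in a fixed order. This can be done in at least $(\Lambda^m/|V|)^\ell$ ways, and it uses at most $\ell+t+1$ pieces. Each coordinate of the total drift has absolute value at most $G=(t+1)tm$. We cancel this drift by adding the admissible piece
\[E_t^{\,G}U_1^{a_1}\cdots U_t^{a_t}\]
for suitable $a_i\in\{0,\ldots,2G\}$. The result is a $(0,\ell+t+2)$-word of length at most $(\ell+\gamma)m$, where $\gamma=t+1+3t^2(t+1)$. The total weight of these words is at least
\[\bigl(\Lambda^\ell\theta^{-\ell-\gamma}\bigr)^m(2tm+1)^{-t\ell}.\]
If we fix $\ell$ so that $\Lambda^\ell>\theta^{\ell+\gamma}$, this grows exponentially in $m$, and $P_0$ follows.
\end{proof}

Suppose now that we want to repair color $j$. We could place many copies of $U_j$ before each piece, so that the pops of color $j$ in that piece never reach an earlier piece. This requires too many extra letters. The saving comes from the fact that the extra pushes are not used up: since the word has drift $0$, it returns as many open pushes as it takes. We can therefore use them repeatedly.

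Fix $j\in[t]$. A word is a \emph{reservoir of order $G$} if
\begin{enumerate}[(a)]
\item its drift is $G$ in color $j$ and $0$ in every other color;
\item all of its atoms of color less than $j$ and all of its pops of color $j$ are matched;
\item it has no conflict of color at most $j$.
\end{enumerate}
For example, $U_j^G$ is a reservoir of order $G$.

\begin{lemma}\label{LemReservoir}
Let $R_1,\ldots,R_p$ be reservoirs of order $G$, and let $w=w_1\cdots w_p$ be a $(j-1,p)$-word with pieces $w_k$ and length at most $G$. Then
\[R=R_1w_1R_2w_2\cdots R_pw_p\]
is a reservoir of order $pG$.
\end{lemma}
\begin{proof}
The drift of $R$ is as required. In the colors less than $j$, the atoms of each $R_k$ are matched within $R_k$, so the atoms of $w$ keep their partners. A conflict of color less than $j$ therefore cannot have exactly one of its atoms in a given $R_k$. It would have to be a conflict of some $R_k$ or of $w$, and there is none.

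Each letter contains at most one atom $d_j$, so $w_k$ contains at most $G$ of them. Since $R_k$ leaves $G$ pushes of color $j$ open, every $d_j$ in $R_kw_k$ is matched within $R_kw_k$. Suppose such a pop forms a conflict with an atom $u_{j-1}$. This atom comes after the partner of the pop, so it also lies in $R_kw_k$. The atoms $u_{j-1}$ of $R_k$ are matched within $R_k$, so the conflict lies entirely in $R_k$ or entirely in $w_k$. Both cases are impossible.
\end{proof}

\begin{lemma}\label{LemClose}
If $R$ is a reservoir of order $G$, then the word
\[X=U_1^G\cdots U_{j-1}^G\,R\,E_j^{\,G}\]
has drift $0$, has no unmatched atom of color at most $j$, and has no conflict of color at most $j$.
\end{lemma}
\begin{proof}
Each copy of $E_j$ has one unmatched pop of each color at most $j$ and no other unmatched atom. In $X$, these pops are matched with the pushes of the prefix and with the $G$ open pushes $u_j$ of $R$. This proves the first two assertions.

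Consider a pop $d_i$ with $2\leq i\leq j$. If it lies in $R$, then so does its partner, and it ends no conflict. If it lies in $E_j^G$, then its partner lies in $U_i^G$ or in $R$. Every $u_{i-1}$ between the two belongs to $R$ or to an earlier copy of $E_j$, and it is matched there. Again there is no conflict.
\end{proof}

\begin{lemma}\label{LemStep}
For each $j\in[t]$, the statement $P_{j-1}$ implies $P_j$.
\end{lemma}
\begin{proof}
Let $p$ and $\eta$ be as in $P_{j-1}$, and fix a factorization of each $(j-1,p)$-word into pieces. Choose $h$ so that $\eta^h>\theta^{2tp}$, and let $g$ be large. Take the complete $p$-ary tree of height $h$, whose leaves have height $0$. To each of the $p^{h-k}$ vertices of height $k\in[h]$, assign a $(j-1,p)$-word of length at most $gp^{k-1}$. By $P_{j-1}$, the sum over all assignments of the product of the weights is at least
\[\prod_{k=1}^h\bigl(\eta^{gp^{k-1}}\bigr)^{p^{h-k}}=\eta^{hgp^{h-1}}.\]

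Place the reservoir $U_j^g$ at every leaf. At a vertex of height $k$, use Lemma \ref{LemReservoir} to combine the assigned word with the reservoirs at the $p$ children. This gives a reservoir of order $gp^k$. At the root we obtain a reservoir of order $G=gp^h$, to which we apply Lemma \ref{LemClose}. The result is a $(j,p')$-word $X$, where
\[p'=2+p^h+(p+p^2+\cdots+p^h)\]
does not depend on $g$.

Apart from the assigned words, $X$ contains $G+(j-1)G+jG\leq 2tgp^h$ letters. Hence $|X|\leq M=(h+2tp)gp^{h-1}$. The assignment is determined by $X$ and the lengths of its $p'$ pieces. It follows that the $(j,p')$-words of length at most $M$ have total weight at least
\[\bigl(\eta^h\theta^{-2tp}\bigr)^{gp^{h-1}}(M+1)^{-p'}.\]
This grows exponentially in $g$, while $M$ is a fixed multiple of $g$. This proves $P_j$.
\end{proof}

We can now prove \eqref{EqMain}.

\begin{theorem}\label{ThmMain}
For every $t\geq 1$, we have
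\[\lim_{n\to\infty}\sqrt[n]{W_t(n)}=\Lambda^2=\inf_{m\geq 1}\ \inf_{y\in(0,\infty)^t}Z_m(y)^{2/m}.\]
\end{theorem}
\begin{proof}
By Lemmas \ref{LemBase} and \ref{LemStep}, the statement $P_t$ holds for some $p$ and $\eta$. A $(t,p)$-word is complete and has no conflict. Inserting $N$ after each of its pieces makes it admissible, by Remark \ref{RemInsert}. The original word is determined by the new word and the lengths of the pieces. Theorem \ref{ThmWords} therefore shows that, for all large $m$,
\[\eta^m\leq(m+1)^p\theta^{2p}\sum_{0\leq 2n\leq m+2p}W_t(n)\theta^{-2n}.\]
If $\mu_t\leq\theta^2$, then every summand is at most $1$, so the right side grows only polynomially in $m$. Thus $\mu_t>\theta^2$. Letting $\theta$ tend to $\Lambda$ and using Corollary \ref{CorUpper} completes the proof.
\end{proof}

\begin{theorem}\label{ThmRate}
The number $b_{t,m}=\inf_y Z_m(y)^{2/m}$ is algebraic, and
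\[\mu_t\leq b_{t,m}\leq\mu_t\bigl(K_m(t+1)^\kappa\bigr)^{2/m}.\]
In particular, $b_{t,m}=\mu_t+O((\log m)/m)$ for fixed $t$.
\end{theorem}
\begin{proof}
The Laurent polynomial $Z_m$ has integer coefficients, so its infimum on $(0,\infty)^t$ is algebraic by the Tarski--Seidenberg theorem. Taking the infimum over $y$ in Lemma \ref{LemPoly} gives $\Lambda^m\leq b_{t,m}^{m/2}\leq K_m\Lambda^{m+\kappa}$. By Theorem \ref{ThmMain} and \eqref{EqKnown}, we have $\Lambda=\sqrt{\mu_t}\leq t+1$.
\end{proof}

\section{Approximation Algorithms}

In this section, $0<\varepsilon\leq 1/2$ is rational, and implied constants may depend on $t$. We first reduce the minimization over $y$ to a finite set.

\begin{lemma}\label{LemGrid}
One can construct, in time polynomial in $1/\varepsilon$, a set $\Gamma$ of $O(\varepsilon^{-t})$ rational points in the box $B=[(t+2)^{-2t},t+2]^t$ such that $\Lambda\leq\min_{y\in\Gamma}\Lambda(y)\leq e^\varepsilon\Lambda$.
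\end{lemma}
\begin{proof}
Since $\Lambda\leq t+1$, only the points with $\Lambda(y)\leq t+2$ matter. The admissible words $U_c^k$ and $E_j^k$ give $y_c\leq\Lambda(y)$ and $(y_1\cdots y_j)^{-1}\leq\Lambda(y)^j$, so these points lie in $B$. Each letter has fewer than $2t$ atoms. Hence, multiplying the coordinates of $y$ by factors in $[e^{-\varepsilon/(2t)},e^{\varepsilon/(2t)}]$ changes $\Lambda(y)$ by a factor of at most $e^\varepsilon$. A grid in $B$ whose spacing is a sufficiently small constant multiple of $\varepsilon$ has the required property.
\end{proof}

Fix an integer $L$ such that $Z_1(y)\leq L$ on $B$, and put $K=K_mL^\kappa$. For $y\in B$, we have $1\leq\Lambda(y)\leq L$, and Lemma \ref{LemPoly} gives
\begin{equation}\label{EqK}
\Lambda(y)^k\leq Z_k(y)\leq K\Lambda(y)^k\qquad(0\leq k\leq m).
\end{equation}
Since $K$ is a polynomial in $m$, we can choose $m=O(\varepsilon^{-1}\log\varepsilon^{-1})$ so that
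\begin{equation}\label{Eqm}
4K(1+mK)\leq e^{\varepsilon m}.
\end{equation}

\begin{theorem}\label{ThmComputable}
There is a deterministic algorithm that, given $t$ and $\varepsilon$, computes $\mu_t$ to within $\varepsilon$. For fixed $t$, it runs in time $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$.
\end{theorem}
\begin{proof}
List the admissible words of length $m$ and evaluate $\min_{y\in\Gamma}Z_m(y)^{2/m}$. By \eqref{EqK}, \eqref{Eqm}, Lemma \ref{LemGrid}, and Theorem \ref{ThmMain}, the result lies between $\mu_t$ and $e^{4\varepsilon}\mu_t$. Since $\mu_t\leq(t+1)^2$, it suffices to divide $\varepsilon$ beforehand by an explicit constant.
\end{proof}

To avoid listing all of the words, we explore a random part of the tree of admissible words. This kind of incomplete enumeration is familiar from the study of self-avoiding walks \cite{RR}. The observation that a polynomial bound such as \eqref{EqK} leads to efficient sampling also comes from that setting \cite{RS}.

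\begin{lemma}\label{LemTest}
Let $\alpha=1/(1+mK)$. Given rational $y\in B$ and $\lambda\geq 1$, there is a random trial, running in time polynomial in $1/\varepsilon$ and the size of the input, that succeeds with probability at least $\alpha$ if $\lambda\leq\Lambda(y)$ and with probability at most $\alpha/2$ if $\lambda\geq e^\varepsilon\Lambda(y)$.
\end{lemma}
\begin{proof}
Consider a branching process that starts with one particle carrying the empty word. Suppose a particle carries a word $w$ with $|w|<m$. For every letter $a$ such that $wa$ is admissible, it makes $L$ independent attempts to produce a child carrying $wa$, each of which succeeds with probability $y^{\Delta(a)}/(L\lambda)$. The size $X_k$ of generation $k$ has mean $Z_k(y)\lambda^{-k}$. The trial succeeds if $X_m>0$, or as soon as more than $4(m+1)K/\alpha$ particles have been produced. Thus it takes polynomial time.

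If $\lambda\geq e^\varepsilon\Lambda(y)$, then \eqref{EqK} gives $\mathbb EX_k\leq Ke^{-\varepsilon k}$. By Markov's inequality and \eqref{Eqm}, the probability of success is at most $Ke^{-\varepsilon m}+\alpha/4\leq\alpha/2$.

The probability that $X_m>0$ in the untruncated process is nonincreasing in $\lambda$, so it remains to treat $\lambda=\Lambda(y)$. In this case, $\mathbb EX_m\geq 1$. A particle carrying a word $w$ of length $k$ has an expected number $f(w)\leq Z_{m-k}(y)\lambda^{k-m}\leq K$ of descendants in generation $m$. The expected number of ordered pairs of distinct such descendants whose last common ancestor is this particle is at most $f(w)^2\leq Kf(w)$. The sum of $f$ over the particles in generation $k$ has mean $\mathbb EX_m$. Summing over $k<m$ gives $\mathbb EX_m^2\leq(1+mK)\mathbb EX_m$, and therefore
\[\mathbb P(X_m>0)\geq\frac{(\mathbb EX_m)^2}{\mathbb EX_m^2}\geq\alpha.\qedhere\]
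\end{proof}

\begin{theorem}\label{ThmRandom}
For each fixed $t$, there is a randomized algorithm that runs in time polynomial in $1/\varepsilon$ and, with probability at least $3/4$, returns a number within $\varepsilon$ of $\mu_t$.
\end{theorem}
\begin{proof}
Let $y$ range over $\Gamma$, and let $\lambda$ range over the $O(1/\varepsilon)$ numbers $1,1+\varepsilon,1+2\varepsilon,\ldots$ in $[1,L]$. For each pair $(y,\lambda)$, repeat the trial of Lemma \ref{LemTest} independently $O(\alpha^{-2}\log\varepsilon^{-1})$ times. Accept the pair if the proportion of successes is at least $3\alpha/4$. By Hoeffding's inequality and a union bound, with probability at least $3/4$ we accept every pair with $\lambda\leq\Lambda(y)$ and no pair with $\lambda\geq e^\varepsilon\Lambda(y)$.

In that event, the largest $\lambda$ accepted for $y$ is within a factor $e^\varepsilon$ of $\Lambda(y)$. Return the square of the least of these numbers over $y\in\Gamma$. By Lemma \ref{LemGrid} and Theorem \ref{ThmMain}, it is within a factor $e^{4\varepsilon}$ of $\mu_t$. As before, we divide $\varepsilon$ beforehand by a constant.
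\end{proof}

\section{Concluding Remarks}

We have determined $\mu_t$ as the value of a variational problem, not in closed form, and we have not carried out the numerical computations. Every single evaluation of $Z_m(y)^{2/m}$ is a rigorous upper bound for $\mu_t$. It would be interesting to see how quickly an implementation of this method narrows the gaps for $t=3$ and $t=4$. The exponent in the running time of Theorem \ref{ThmRandom} grows with $t$, and we do not know whether there is an algorithm that is polynomial in both $t$ and $1/\varepsilon$.

Lemma \ref{LemPoly} determines $Z_m(y)$ up to a polynomial factor, but our arguments give no comparable estimate for $W_t(n)$, because the trees in Lemma \ref{LemStep} are very large. We leave open whether, for every $t$, there is a constant $\beta$ such that $W_t(n)\geq\mu_t^nn^{-\beta}$ for all large $n$.

\end{document}
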